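\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\intx}{\mathring{X}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\se}{\mathsf{e}}

\begin{document}
\title[Resolvent estimates in finite regularity]{Resolvent Estimates on Non-trapping Asymptotically Hyperbolic Manifolds of Finite Regularity}
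\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much regularity at infinity is needed for high energy resolvent estimates on non-trapping asymptotically hyperbolic manifolds. If the compactified metric is $C^s$ with $s\ge1$, the weighted resolvent continues holomorphically at high energy to every strip of width less than $s/2$, with the optimal bound $O(|\la|^{-1})$. Both restrictions are sharp: the line $\im\la=s/2$ can be a natural boundary, and for $s<1$ there may be no resonance free strip. The estimate also covers polyhomogeneous metrics and variable curvature at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth compact connected manifold with boundary, of dimension $n+1\ge2$ and with interior $\intx$. Fix a smooth boundary defining function $x\le1$. We call a metric $g$ on $\intx$ conformally compact if $G=x^2g$ extends to a continuous Riemannian metric on $X$, and we put $\alpha_0=\min_{\p X}|dx|_G$. The metric is asymptotically hyperbolic when $|dx|_G=1$ on $\p X$. With $\Delta_g$ the nonnegative Laplacian, set
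\[
P=\Delta_g-\frac{\alpha_0^2n^2}{4},\qquad R(\la)=(P-\la^2)^{-1},\qquad \im\la<0,\quad \re\la\neq0 .
\]

For asymptotically hyperbolic metrics with $G\in C^\infty(X)$, the resolvent continues meromorphically to $\mathbb C\setminus\frac i2\mathbb N$, where $\mathbb N=\{1,2,\dots\}$; see Mazzeo and Melrose \cite{MM} and Guillarmou \cite{G}. When $g$ is also non-trapping, Wang \cite[Theorems 1.1 and 1.2]{W1} built a semi-classical parametrix, extending work of Melrose, S\'a Barreto and Vasy \cite{MSV}. He deduced that for each $C_2>0$ there is $C_1$ such that the resolvent is holomorphic in
\begin{equation}\label{region}
\{\la\in\mathbb C:\ |\re\la|>C_1,\ \im\la<C_2\}
\end{equation}
and satisfies $\|x^aR(\la)x^b\|\le C|\la|^{\frac n2-1+\kappa}$ there for $a,b>C_2$. The number $\kappa\geq0$ depends on the caustics. The construction uses the Taylor series of $G$ at $\p X$ to infinite order.

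The purpose of this paper is to find the exact range of regularity in which such a theorem is true. We write $C^s$ for the usual H\"older scale and assume that
\begin{equation}\label{hyp}
G=G_0+\sum_{j=1}^{j_0}x^{z_j}(\log x)^{l_j}G_j,\qquad G_0,\dots,G_{j_0}\in C^s(X),\quad s\ge1,
\end{equation}
where $\re z_j>0$ and the $l_j\ge0$ are integers. The main case is $j_0=0$, that is, $G\in C^s(X)$. A geodesic is any unit speed solution of the geodesic equation; for $s<2$ it need not be determined by its initial data. The metric is non-trapping if no complete geodesic stays in a compact subset of $\intx$.

\begin{theorem}\label{main}
Let $g$ be a non-trapping conformally compact metric satisfying \eqref{hyp}. Let $0<C_2<\alpha_0s/2$ and $a,b>C_2/\alpha_0$. There are $C_1,C>0$ such that $x^aR(\la)x^b$ continues holomorphically to \eqref{region} as a family of bounded operators on $L^2(X)$, and
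\begin{equation}\label{mainest}
\|x^aR(\la)x^b\|_{L^2\to L^2}\le C|\la|^{-1}.
\end{equation}
\end{theorem}

The power in \eqref{mainest} cannot be lowered even on hyperbolic space. A polyhomogeneous metric satisfies \eqref{hyp} for every $s$, so it has resonance free strips of arbitrary width at high energy. This applies to non-trapping Poincar\'e--Einstein metrics with smooth conformal infinity, whose expansions may contain $x^n\log x$, see \cite{CDLS}. Our second result shows that neither $s\ge1$ nor $C_2<\alpha_0s/2$ can be relaxed.

\begin{theorem}\label{sharp}
Let $X$ be the closed ball of dimension $n+1\ge2$. In each of the following cases there are a non-trapping asymptotically hyperbolic metric, smooth in $\intx$, and $f_1,f_2\in C_0^\infty(\intx)$ with the stated properties.
\begin{enumerate}
\item[(i)] Given $s\geq1$, we have $G\in C^s(X)$, the function $\langle R(\la)f_1,f_2\rangle$ continues meromorphically to $\im\la<s/2$, and its poles accumulate at every point of the line $\im\la=s/2$.
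\item[(ii)] We have $G\in C^s(X)$ for all $s<1$, and $\langle R(\la)f_1,f_2\rangle$ continues meromorphically to $\mathbb C$ with poles $\la_j$ such that $\re\la_j\to\infty$ and $\im\la_j\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $s,C_2>0$. The conclusion of Theorem \ref{main} holds for all non-trapping asymptotically hyperbolic metrics with $G\in C^s(X)\cap C^\infty(\intx)$ if and only if $s\ge1$ and $C_2<s/2$.
\end{corollary}

The same depth is reached at finite energies, with no assumption on the geodesics. Let $\cZ$ be the additive semigroup generated by $1$, the $z_j$ and the $\bar z_j$. Thus $\cZ=\mathbb N$ when $j_0=0$.

\begin{theorem}\label{mero}
Let $g$ be asymptotically hyperbolic and satisfy \eqref{hyp}. For $0<b<s/2$, the family $x^bR(\la)x^b$ continues meromorphically, with poles of finite rank, to $\{\im\la<b\}\setminus\frac i2\cZ$.
\end{theorem}

The earlier results on strips that we know of assume $G\in C^\infty(X)$. Chen and Hassell \cite{CH} constructed the high energy resolvent independently of \cite{W1}. S\'a Barreto and Wang \cite{SW} allowed variable curvature at infinity and obtained a polynomial bound. Estimates in strips without loss were proved by Vasy \cite{V} for even metrics and by Wang \cite{W2} for non-positive curvature. Closest to the present work is Hora's extension \cite{H} of Vasy's method to smooth metrics which are even modulo $O(x^{2k+1})$, $k\ge2$. These have finite regularity in the variable $x^2$, and the strip has width $k+\frac12$. For polyhomogeneous metrics, Marazzi \cite{Mar} found a resonance free region of polynomially decaying width. On the real axis much more general ends are allowed, see Cardoso and Vodev \cite{CV} and the recent paper \cite{WW}.

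In semi-classical terms, with $h=1/|\re\la|$, we construct an exact inverse of $h^2(P-\la^2)$ of norm $O(h^{-1})$. Unlike \cite{W1}, we do not describe its Schwartz kernel; under \eqref{hyp} there need not even be a geodesic flow. Instead we conjugate $P-\la^2$ by the outgoing phase and by a high power of an elliptic operator. Convexity near infinity then allows us to solve the equation up to a very regular error located close to $\p X$. Only this error is removed by a series at the boundary, and the series is needed to order $2b<s$.

The gain from differentiation is the mechanism of the radial point estimates of Melrose \cite{Me} and Vasy \cite{V}, and of the red-shift estimates used by Warnick \cite{War}. In the interior we use Burq's argument by contradiction \cite{Bu}, together with the propagation of measures for $C^1$ metrics due to Burq, Dehman and Le Rousseau \cite{BDL}. The series and the use of frozen hyperbolic resolvents go back to \cite{MM,GZ}. The examples are modelled on Wigner--von Neumann potentials and Bragg mirrors.

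Section 2 regularizes the metric, and Section 3 contains the a priori estimate. Theorems \ref{main} and \ref{mero} are proved in Section 4 and Theorem \ref{sharp} in Section 5.

\section{The metric and its regularization}

\subsection{Classes of coefficients.}
Near $\p X$ we use coordinates $(x,y)$, with $\p_0=\p_x$. The smooth vector fields vanishing at $\p X$ are called $0$-vector fields and are locally spanned by the $x\p_j$. For $t\ge0$ let $S^t$ consist of the $c\in C^\infty(\intx)$ with
\[
|\p^\beta c|\le C_\beta(1+x^{t-|\beta|})\quad\text{for all }\beta .
\]
These are algebras, decreasing in $t$ and stable under composition with smooth functions. Moreover $x\p_jS^t\subset x^{\min(1,t)}S^{(t-1)_+}$. The class $\cB=S^0$ consists of the functions which are bounded with all their derivatives along $0$-vector fields. A tensor is in $\cB$ if its components in the frame $x\p_j$ are.

A \emph{monomial of order $\re z$} is an expression $x^z(\log x)^lc$ with $c\in S^{(s-\re z)_+}$, where either $z=l=0$, or $z\in\cZ$, or $\re z\ge s$. Let $\cA_+$ be the space of finite sums of monomials of positive order. We keep track of the representation: a family is bounded in $\cA_+$ if it uses a fixed finite set of pairs $(z,l)$ and has bounded coefficients $c$. Put $\delta_0=\min_{z\in\cZ}\re z$ and $\delta=\delta_0/2$. The definitions give the following rules.
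\begin{enumerate}
\item[(A1)] Orders add under products.
\item[(A2)] If $x\p_j$ falls on the coefficient of a monomial of order $r$, the result is a monomial of order at least $\min(r+1,s)$.
\item[(A3)] A monomial of order $r$ lies in $x^{r'}\cB$ for all $r'<r$. In particular $\cA_+\subset x^\delta\cB$.
\item[(A4)] Pull back by $(x,y)\mapsto(x_0x,y_0+x_0y)$ to a fixed bounded box, with $x_0$ small. Then $c\in S^s$ becomes $c(0,y_0)+O(x_0)$ in $S^s$, and an element of $\cA_+$ becomes $O(x_0^\delta)$ in $\cA_+$.
\end{enumerate}

The next lemma is a mollification at scale $x$, of the kind used in \cite{AILS}.

\begin{lemma}\label{reg}
We can write $g=g^\sharp+k$, where $g^\sharp\in\cB$ is a smooth metric on $\intx$ uniformly equivalent to $g$, and $k$ is $C^1$ with $|k|+|\nabla k|\le Cx^s$. Near $\p X$,
\begin{equation}\label{lap}
\Delta_{g^\sharp}=-x^2\gamma^{ij}\p_i\p_j+(n-1)x\gamma^{0j}\p_j+\sum_{|\beta|\le2}c_\beta(x\p)^\beta,\qquad c_\beta\in\cA_+ .
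\end{equation}
Here $\gamma$ is a metric with coefficients in $S^s$ which equals $G$ at $\p X$.
\end{lemma}

Norms, covariant derivatives, adjoints and Sobolev spaces $H^j$ refer to $g^\sharp$ unless we say otherwise.

\begin{proof}
Taking real parts in \eqref{hyp}, we may assume that $G_0$ is real. Choose a real $\chi\in C_0^\infty(\{|\zeta|<\frac12\})$ with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil$. For $c\in C^s$ in a chart, put
\[
c^\sharp(x,y)=\int c\big((x,y)+x\zeta\big)\chi(\zeta)\,d\zeta .
\]
This operation fixes polynomials of degree less than $s$. If $p$ is the Taylor polynomial of $c$ of degree $\lceil s\rceil-1$ at a given point, then $|\p^\beta(c^\sharp-p)|\le C_\beta x^{s-|\beta|}$ at that point. Hence $c^\sharp\in S^s$ and $|c-c^\sharp|+x|\p(c-c^\sharp)|\le Cx^s$.

Apply this to each $G_j$ by a partition of unity, and let $\gamma=G_0^\sharp$. The resulting sum $G^\sharp$ is positive near $\p X$. We modify it on a compact subset of $\intx$ to make it positive everywhere, and set $g^\sharp=x^{-2}G^\sharp$. Near $\p X$, a finite Neumann series shows that the entries of $(G^\sharp)^{-1}-\gamma^{-1}$ are in $\cA_+$. So are those of $x\p_jG^\sharp$. This gives \eqref{lap}.
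\end{proof}

Let $\alpha\in S^s$ be positive and equal to $|dx|_\gamma$ near $\p X$. Then $\alpha\ge\alpha_0-Cx$. Put $\phi=-\alpha^{-1}\log x$. The formula for a conformal change of connection reads
\[
-\nabla^2\log x=|dx|^2_{G^\sharp}\,g^\sharp-(d\log x)^2-x^{-1}\nabla^2_{G^\sharp}x .
\]
Therefore, modulo $x^\delta\cB$,
\begin{equation}\label{geom}
d\alpha\equiv0,\qquad d\log x\equiv-\alpha\,d\phi,\qquad |d\phi|^2\equiv1,\qquad \nabla^2\phi\equiv\alpha(g^\sharp-d\phi^2).
\end{equation}

\subsection{Smoothing at the wavelength.}
In Theorem \ref{main} we may decrease $a$ and $b$, so we assume $a=b$ and $C_2/\alpha_0<b<s/2$. The spectral theorem covers $\im\la\le-1$, and complex conjugation reduces us to $\re\la>0$. We write
\[
\la=\ell+\omega,\qquad h=\ell^{-1},\qquad \omega\in\Omega=\{|\re\omega|<1,\ -2<\im\omega<C_2\},
\]
with $\ell$ real and large. Constants are uniform in $\ell$ and $\omega$. We denote by $H_h^j$ the Sobolev spaces defined with $h\nabla$.

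Mollify $k$ at scale $h$ with an even mollifier, using a uniform atlas and partition of unity for $g^\sharp$. The result $k_\ell$ satisfies
\begin{equation}\label{moll1}
|\nabla^jk_\ell|\le C_jx^s\ell^{(j-1)_+},\qquad \ell|k-k_\ell|+|\nabla(k-k_\ell)|\le Cx^s .
\end{equation}
Since $k$ is $C^1$, we also have, locally uniformly in $\intx$ as $\ell\to\infty$,
\begin{equation}\label{moll2}
\ell|k-k_\ell|+|\nabla(k-k_\ell)|\to0,\qquad h^{j-1}|\nabla^jk_\ell|\to0\quad(j\ge2).
\end{equation}
Let $g_\ell=g^\sharp+k_\ell$. We write $P_\ell$ and $P^\sharp$ for $P$ with $\Delta_g$ replaced by $\Delta_{g_\ell}$ and by $D=\Delta_{g^\sharp}$.

\section{Operators on weighted spaces}

\subsection{The conjugated operator.}
Fix an integer $N\ge b$ so large that $\eps=b/N$ satisfies $3\eps\le\delta$ and $2b+\eps\le s$. Put
\[
U=\ell^2x^{2\eps},\qquad m=(1+U)^{1/2},\qquad M=D+1+U,\qquad \|w\|_j=\|M^{j/2}w\|\quad(j\in\mathbb Z).
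\]
For fixed $\ell$, this is an equivalent norm on $H^j$.

\begin{lemma}\label{norms}
For $j\ge0$, $\|w\|_j$ is equivalent to $|w|_j=\sum_{i\le j}\|m^{j-i}\nabla^iw\|$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
This is clear for $j=0,1$. Since $|\nabla^im|\le C_im$, we have $|Mw|_j\le C|w|_{j+2}$. Pairing $Mw$ with $m^{2j+2}w$ bounds the terms $i=0,1$ of $|w|_{j+2}$ by $C(|Mw|_j+|w|_{j+1})$. The other terms have the same bound, by elliptic estimates on unit balls for $Dw=Mw-m^2w$. The lemma follows by induction, as $M\ge1$.
\end{proof}

Let $\cD^r$ consist of the finite sums of operators $c\,(\ell x^\eps)^pY^q$ with $p+q\le r$. Here $Y^q$ is a product of $q$ fixed $0$-vector fields, and $c$ is bounded in $\cB$. This filtered algebra is closed under adjoints and under conjugation by powers of $x$, and $[\cD^r,\cD^{r'}]\subset\cD^{r+r'-1}$. By Lemma \ref{norms} and duality, $\|Aw\|_j\le C\|w\|_{j+r}$ for $A\in\cD^r$ and $j\in\mathbb Z$. Error terms will belong to
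\[
\cE^r=\ell x^\eps\cD^r+\ell\cD^{r-1}+\cD^r .
\]

Let $V=\nabla\phi\cdot\nabla-\frac12D\phi$, which is skew-symmetric, and $Q=D+V^2$. Define
\[
L=x^{-b}e^{i\ell\phi}(P_\ell-\la^2)e^{-i\ell\phi}x^b=L^\sharp+L^\flat,\qquad \cL=M^NLM^{-N},
\]
where $L^\sharp$ is the same conjugate of $P^\sharp-\la^2$. We have $e^{i\ell\phi}De^{-i\ell\phi}=D+2i\ell V+\ell^2|d\phi|^2$. Thus by \eqref{geom},
\begin{equation}\label{Lsharp}
L^\sharp=D+2i\ell V+\ell^2e_0+2b\alpha(V-i\ell)-2\ell\omega+E_1 ,
\end{equation}
where $e_0=|d\phi|^2-1\in x^\delta\cB$ is real and $E_1\in x^\eps\cD^1+\cD^0$. By \eqref{moll1}, $L^\flat$ is a finite sum of terms
\begin{equation}\label{Lflat}
c\,\ell^{2-i}Y^i,\qquad i\le2,\qquad |\nabla^jc|\le C_jx^s\ell^{(j-1)_+}.
\end{equation}

\begin{lemma}\label{comm}
We have
\begin{gather}
[M^N,L^\sharp]-4i\ell\alpha(NQ+bU)M^{N-1}\in\cE^{2N},\label{comm1}\\
\|x^{-\eps}[M^N,L^\flat]w\|\le C(\ell\|w\|_{2N}+\|w\|_{2N+1}).\label{comm2}
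\end{gather}
\end{lemma}

\begin{proof}
The principal part of $[D,V]$ is $-2(\nabla^2\phi)^{ij}\nabla_i\nabla_j$. Hence \eqref{geom} gives, modulo $\cE^2$,
\[
[D,2i\ell V]\equiv4i\ell\alpha Q,\qquad [U,2i\ell V]\equiv4i\ell\eps\alpha U .
\]
The operators $[U,D]$ and $[D,\ell^2e_0]$ lie in $\ell x^\eps\cD^2$. The commutators of $M$ with the other terms of \eqref{Lsharp} lie in $\ell\cD^1+\cD^2$. So $[M,L^\sharp]\equiv4i\ell\alpha(Q+\eps U)$, and \eqref{comm1} follows from the Leibniz rule and $N\eps=b$.

The commutator of $M^N$ with a term \eqref{Lflat} is a sum, with bounded coefficients, of operators
\[
(Y^jc)\,\ell^{2-i}(\ell x^\eps)^pY^q,\qquad j\le 2N,\quad p+q\le2N+i-\max(j,1).
\]
Put $r=\max(j,1)+1-i$. Then $0\le r\le2N+1$, $p+q\le2N+1-r$ and $|Y^jc|\ell^{2-i}\le Cx^s\ell^r$. Terms with $r=0$ contribute $\|w\|_{2N+1}$. If $r\ge1$, then $x^{s-\eps}\ell^r\le\ell(\ell x^\eps)^{r-1}$ because $r\eps\le2b+\eps\le s$. These terms contribute $\ell\|w\|_{2N}$.
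\end{proof}

\subsection{The estimate near infinity.}
We write $H^\infty=\bigcap_jH^j$.

\begin{prop}\label{infty}
For large $\ell$ and $W\in H^\infty$,
\begin{gather}
\|W\|_1\le C(\ell\|W\|+\ell^{-1}\|\cL^*W\|),\label{est1}\\
\|W\|\le C(\ell^{-1}\|\cL^*W\|+\|x^\eps W\|+\|W\|_{-1}).\label{est2}
\end{gather}
\end{prop}

\begin{proof}
Since $\cL-L=[M^N,L]M^{-N}$, Lemma \ref{comm} gives
\begin{equation}\label{crude}
\|(\cL-L)W\|\le C(\ell\|W\|+\|W\|_1).
\end{equation}
Integration by parts gives $\re\langle LW,W\rangle\ge c\|W\|_1^2-C\ell^2\|W\|^2$. These two bounds prove \eqref{est1}.

For \eqref{est2} we work modulo the quantity
\[
\se=(\ell\|W\|+\|W\|_1)(\|x^\eps W\|+\|W\|_{-1}+\ell^{-1}\|W\|).
\]
Note that $\langle EM^{-j}W,W\rangle=O(\se)$ for $E\in\cE^{2j}$. The operator $P_\ell-P^\sharp$ has the form $\nabla^*A\nabla+B\cdot\nabla$, with $A$ real symmetric and $|A|+|B|\le Cx^s$. It follows that $\im\langle L^\flat W,W\rangle=O(\se)$. The first three terms of \eqref{Lsharp} are symmetric. Therefore $\im\langle\cL W,W\rangle=\im\langle\Gamma W,W\rangle+O(\se)$, where
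\[
\Gamma=2b\alpha(V-i\ell)-2\ell\omega+4i\ell\alpha(NQ+bU)M^{-1}.
\]
Using $Q+U=M-1+V^2$, we rewrite this as
\begin{equation}\label{split}
\Gamma=2\ell(ib\alpha-\omega)+4i\ell(N-b)\alpha QM^{-1}+2b\alpha(V+2i\ell V^2M^{-1})-4i\ell b\alpha M^{-1}.
\end{equation}
The contribution of the first term is at least $2\ell(b\alpha_0-C_2)\|W\|^2-C\se$. The last term contributes $O(\se)$.

For the second term, the principal symbol of $\alpha Q$ equals $\alpha|\xi-\langle\xi,d\phi\rangle d\phi|^2$ up to a quadratic form in $x^\delta\cB$. So $\alpha Q$ is a finite sum of operators $Z^*Z$, with $Z$ a vector field in $\cB$, modulo $x^\eps\cD^2+\cD^1$. Now
\[
Z^*ZM^{-1}=Z^*M^{-1}Z+Z^*M^{-1}[M,Z]M^{-1}.
\]
The first operator is nonnegative, and the second maps $W$ to a function of norm $O(\|W\|_{-1})$. Thus the second term of \eqref{split} contributes at least $-C\se$.

For the third term we use the equation. Let $W'=\alpha VM^{-1}W$, so that $\|W'\|_{j+1}\le C\|W\|_j$. Writing $D=M-1-U$, we find
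\[
(D+2i\ell V)W'=\alpha(V+2i\ell V^2M^{-1})W+EM^{-1}W,\qquad E\in\cE^2 .
\]
Next,
\[
\|x^{-\eps}(\ell^2e_0+L^\flat)W'\|\le C(\ell\|W'\|_1+\|W'\|_2)\le C(\ell\|W\|+\|W\|_1).
\]
By \eqref{Lsharp} and \eqref{crude}, the rest of $\cL W'$ has norm at most $C(\ell\|W\|_{-1}+\|W\|)$. Hence
\[
\langle\alpha(V+2i\ell V^2M^{-1})W,W\rangle=\langle\cL W',W\rangle+O(\se)=O(\|W\|\|\cL^*W\|+\se).
\]

Altogether $\ell\|W\|^2\le C\|W\|\|\cL^*W\|+C\se$. Insert \eqref{est1} in $\se$ and absorb the term $C\|W\|^2$ to obtain \eqref{est2}.
\end{proof}

\subsection{The global estimate.}
This is the only place where non-trapping is used.

\begin{prop}\label{global}
For each integer $J\ge1$ there is $C$ such that, for large $\ell$ and $W\in H^\infty$,
\[
\|W\|\le C(\ell^{-1}\|\cL^*W\|+\|W\|_{-J}).
\]
\end{prop}

\begin{proof}
Otherwise there are sequences with $\ell\to\infty$, $\im\omega\to\nu\le C_2$, $\|W\|=1$, $\|\cL^*W\|=o(\ell)$ and $\|W\|_{-J}\to0$. By interpolation $\|W\|_{-1}\to0$. Proposition \ref{infty} shows that $\|x^\eps W\|$ is bounded below and that $e^{-i\ell\phi}W$ is bounded in $H_h^1$. A subsequence of $e^{-i\ell\phi}W$ therefore has a finite, nonzero semi-classical defect measure $\mu_0$ on $T^*\intx$, see \cite[Chapter 5]{Z}.

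\emph{Step 1: the transport equation.}
Let $\theta_\ell=dg_\ell/dg^\sharp$ and $\theta=dg/dg^\sharp$ be the ratios of volume densities, and put
\[
u=\theta_\ell^{-1}x^{-b}e^{-i\ell\phi}(h^2M)^NW .
\]
This sequence is locally bounded in $H_h^{-2N}$. Since $L^*M^N=M^N\cL^*$ and $P_\ell$ is symmetric for $dg_\ell$, we have $h^2(P_\ell-\bar\la^2)u=o(h)$ locally in $H_h^{-2N}$. The defect measure of $u$ with respect to $dg_\ell$ is
\[
\mu=(\theta\Psi)^{-1}\mu_0,\qquad \Psi=x^{2b}(\sigma+x^{2\eps})^{-2N},\qquad \sigma=|\xi+d\phi|^2 .
\]
So $\mu\ne0$, $\Psi$ is $\mu$-integrable, and $\mu$ is supported in $\{|\xi|_g=1\}$. Let $\sH$ be the Hamilton vector field of $\frac12|\xi|_g^2$, which is continuous. We claim that
\begin{equation}\label{transport}
\int(\sH q+2\nu q)\,d\mu=0,\qquad q\in C_0^1(T^*\intx).
\end{equation}

It suffices to take $q$ smooth. Let $A$ be a semi-classical quantization of $q$ with compactly supported kernel. The equation for $u$ gives
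\[
ih\langle[P_\ell,A]u,u\rangle_{dg_\ell}\to-4\nu\int q\,d\mu .
\]
For a function $c$, Schur's lemma bounds the norm of $[c,A]:H_h^{-j}\to H_h^j$ by $Ch$ times finitely many of the norms $\|(h\p)^\beta\p c\|_\infty$. Let $\tilde g$ be a smooth metric which is $\eta$-close to $g$ in $C^1$ near the support of $A$. By \eqref{moll2}, the norm of $h[\Delta_{g_\ell}-\Delta_{\tilde g},A]:H_h^{-2N}\to H_h^{2N}$ is at most $C\eta+o(1)$. We apply the smooth calculus to $\tilde g$ and let $\eta\to0$. The limit above is then also equal to $2\int\sH q\,d\mu$, which proves \eqref{transport}.

\emph{Step 2: $\mu$ vanishes on an incoming region.}
Put $t=\langle\xi,d\phi\rangle$. By \eqref{geom} and Lemma \ref{reg}, on $\{|\xi|_g=1\}$ and up to $O(x^\delta)$,
\begin{equation}\label{flow}
\sH\log x=-\alpha t,\qquad \sH t=\alpha(1-t^2),\qquad \sigma=2(1+t),\qquad \sH\sigma=\alpha(1-t)\sigma .
\end{equation}
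Since $-2t=1-t-\sigma/2+O(x^\delta)$ and $3\eps\le\delta\le1$, it follows that
\[
\sH\log(\sigma+x^{2\eps})\ge\eps\alpha(1-t)-Cx^\eps .
\]
Hence $\sH\log\Psi\le-2b\alpha+Cx^\eps$, and $\sH\log\Psi$ is bounded. As $b\alpha_0>\nu$, there are $c,x_1>0$ such that in $\{x<2x_1\}$ we have
\[
\sH\Psi+2\nu\Psi\le-c\Psi,\qquad \sH t\ge c\ \text{ if }|t|\le\tfrac34,\qquad t\,\sH x<0\ \text{ if }|t|\ge\tfrac14 .
\]
Take $q=\Psi\chi_1(x)\chi_2(t)$ with non-increasing cutoffs which equal one for $x\le x_1$ and $t\le-\frac12$, and are supported in $x<2x_1$ and $t<-\frac14$. Then $\sH q+2\nu q\le-cq$. This $q$ is allowed in \eqref{transport}, as one sees by inserting a cutoff $\chi(\eta\log x)$ and letting $\eta\to0$. So $\mu$ vanishes on $I=\{x<x_1,\ t<-\frac12\}$.

\emph{Step 3: $\supp\mu$ contains a complete geodesic.}
Suppose that $f$ is $C^1$ and that $f|_{\supp\mu}$ has a local maximum at $p$. We may assume that $f(p)=0$ and that the maximum is strict. Testing \eqref{transport} with $(f+\eta)_+^2$ near $p$ gives
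\[
\Big|\int(f+\eta)_+\sH f\,d\mu\Big|\le|\nu|\eta\int(f+\eta)_+\,d\mu .
\]
Letting $\eta\to0$ shows that $\sH f(p)=0$. Nagumo's theorem \cite[Chapter 4, \S2]{CLSW} states that if a continuous vector field has non-positive product with every proximal normal of a closed set, then a forward integral curve inside the set starts at each of its points. Taking for $f$ minus a squared distance in a chart, we see that it applies to $\pm\sH$. Since $g$ is complete, the curve extends to all times.

\emph{Step 4: every complete geodesic meets $I$.}
Its backward half is not contained in a compact set, since otherwise a limit of its time translates would be a complete trapped geodesic. As $\sH\log x$ is bounded, there are arbitrarily long intervals of negative times on which $x<\min(x_1,x(0))$. The set $\{x<x_1,\ t\ge\frac12\}$ is forward invariant and $x$ decreases in it. So $t<\frac12$ on these intervals. Because $\sH t\ge c$ for $|t|\le\frac12$, we must have $t<-\frac12$ somewhere on a long interval. This contradicts Steps 2 and 3.
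\end{proof}

\section{Parametrix and resolvent estimates}

\subsection{Outgoing solutions near the boundary.}
We begin with the formal series. In the next lemma, $\gamma$ and $\alpha$ may be rescaled as in (A4).

\begin{lemma}\label{formal}
On a bounded box in the half space, let
\begin{equation}\label{local}
\mathsf L=-x^2\gamma^{ij}\p_i\p_j-(1+2i\tilde\la)x\gamma^{0j}\p_j+\sum_{|\beta|\le2}c_\beta(x\p)^\beta ,
\end{equation}
with $c_\beta$ bounded in $\cA_+$. Let $\ell\geq1$. Suppose that $\tilde\la=O(\ell)$ and $(z+2i\tilde\la)^{-1}=O(\ell^{-1})$ in $S^s$, for all $z\in\cZ$ with $\re z<s$. If $f$ is bounded in $\cA_+$, there is $v=O(\ell^{-1})$ in $\cA_+$ such that $\mathsf Lv-f$ is bounded in $x^{s'}\cB$ for every $s'<s$. The coefficients of $v$ are obtained from those of $f$ by linear differential operators of fixed order, which depend holomorphically on $\tilde\la$ and the $c_\beta$.
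\end{lemma}

\begin{proof}
Let $I(z)=-\alpha^2z(z+2i\tilde\la)$. To a monomial $x^z(\log x)^lc$ of order $r\in(0,s)$ we associate $c\,\p_z^l(x^z/I(z))$, which is $O(\ell^{-1})$ in $\cA_+$. Apply $\mathsf L$ to it. The terms from the first two summands of \eqref{local} in which no coefficient is differentiated add up to the given monomial. By (A1) and (A2), all other terms are bounded monomials of order at least $\min(r+\delta_0,s)$. After finitely many repetitions only orders at least $s$ remain, and (A3) applies.
\end{proof}

\begin{lemma}\label{outgoing}
There is $J\geq1$ with the following property. For large $\ell$ and $0<\tau\le\ell^{-2/\delta}$ there are linear operators $T=T(\omega)$, holomorphic in $\Omega$ and acting on functions $f\in H^{2N+J}$ supported in $\{x\le\tau\}$, such that $Tf$ is supported in $\{x\le4\tau\}$ and
\[
\tau^{-2b}\|x^{2b}Tf\|_{H^{2N+2}}+\|L^\sharp Tf-f\|_{H^{2N}}\le C\ell^{-1}\|f\|_{H^{2N+J}} .
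\]
If $\im\omega<-1$, then $x^bTf\in L^2$.
\end{lemma}

\begin{proof}
Take a partition of unity $\chi_q$ near $\p X$, bounded in $\cB$ and subordinate to Whitney boxes $\{x_q/2<x<2x_q,\ |y-y_q|<x_q\}$ of bounded overlap, with $x_q\in2^{-\mathbb N}$. Only boxes with $x_q\le2\tau$ matter. Let $n_q$ be the $C^{k_1}$ norm of $\chi_qf$ after the rescaling (A4) centered at $(0,y_q)$ with $x_0=x_q$. Here $k_1$ is a fixed integer which covers the derivatives used below. By Sobolev embedding we can choose $J$ so that
\begin{equation}\label{di}
\sum_id_i^2\le C\|f\|^2_{H^{2N+J}},\qquad d_i^2=\sum_{x_q=2^{-i}}n_q^2 .
\end{equation}

\emph{One box.}
Put
\[
\tilde\la=\alpha^{-1}\Big(\la^2-\frac{n^2}4(\alpha^2-\alpha_0^2)\Big)^{1/2}=\frac\la\alpha+O(\ell^{-1}),\qquad \zeta=\frac n2+i\Big(\tilde\la-\frac\ell\alpha\Big).
\]
Then $\zeta$ is bounded in $S^s$. The operator $\mathsf L=(x/x_q)^{b-\zeta}L^\sharp(x/x_q)^{\zeta-b}$ arises from $P^\sharp-\la^2$ by adding to $x\p_j$ the function
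\[
\Big(\frac n2+i\tilde\la\Big)\delta_{0j}+i\ell(\log x)\,x\p_j\alpha^{-1}+\log(x/x_q)\,x\p_j\zeta .
\]
Now pass to the rescaled coordinates. By \eqref{lap}, and since $\alpha^2(\frac{n^2}4+\tilde\la^2)=\la^2+\frac14\alpha_0^2n^2$, the operator $\mathsf L$ has the form \eqref{local}. By (A4) its coefficients $c_\beta$ are $O(\ell^2x_q^\delta)=O(1)$ in $\cA_+$. Again by (A4),
\[
-(1+2i\tilde\la)x\gamma^{0j}\p_j=-2i\ell x\Theta+c^jx\p_j,\qquad \Theta=(\alpha^{-1}\gamma^{0j})(0,y_q)\,\p_j ,
\]
with $c^j$ bounded in $S^s$. The constant vector field $\Theta$ is uniformly transversal to $\{x=0\}$.

Let $\tilde f=x^{b-\zeta}\chi_qf$, and solve $-2i\ell x\Theta v_0=\tilde f$ with $v_0=0$ for $x\ge2$. Then $v_0$ is supported in a fixed box and is $O(\ell^{-1}n_q)$ in $C^{k_1}$ up to $x=0$. By (A2), $\mathsf Lv_0-\tilde f$ is $O(\ell^{-1}n_q)$ in as many seminorms of $\cA_+$ as we need. We remove it with Lemma \ref{formal}, taking $s'=2b$. This gives $v_q$, supported in the same box, such that $v_q$ and $x^{-2b}(\mathsf Lv_q-\tilde f)$ are $O(\ell^{-1}n_q)$ with $2N+2$ derivatives along $0$-vector fields.

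\emph{Summation.}
In the original coordinates set $Tf=\sum_q(x/x_q)^{\zeta-b}v_q$. Fix $b_1\in(C_2/\alpha_0,b)$. For large $\ell$ we have $\re\zeta\ge\frac n2-b_1$ on the supports. Derivatives of $\zeta\log(x/x_q)$ along $0$-vector fields are bounded there.

For fixed $i$, the supports of the $v_q$ with $x_q=2^{-i}$ have bounded overlap. Each meets the layer $\{x\sim2^{-j}\}$ only if $j\ge i-C$, and then in a set of volume $O(2^{n(j-i)})$. So the part of $Tf$ with $x_q=2^{-i}$ has $H^{2N+2}$ norm at most
\[
C\ell^{-1}d_i\,2^{(j-i)(b+b_1)}
\]
on this layer. Both $\tau^{-2b}x^{2b}Tf$ and $L^\sharp Tf-f$ carry an additional factor $O(2^{-2b(j-i)})$. Since $b_1<b$, Young's inequality and \eqref{di} give the estimate. If $\im\omega<-1$ we can take $b_1<0$, and the same sum shows that $x^bTf\in L^2$.
\end{proof}

\subsection{Construction of the inverse.}
Take $J$ from Lemma \ref{outgoing}, and let $f\in H^{2N}$. By Proposition \ref{global} and the Hahn--Banach theorem, $M^Nf=\cL W_1+W_2$ with $\ell\|W_1\|+\|W_2\|_J\le C\|f\|_{2N}$. With $w=M^{-N}W_1$ and $f'=M^{-N}W_2$ this reads
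\begin{equation}\label{solve}
Lw+f'=f,\qquad \ell\|w\|_{2N}+\|f'\|_{2N+J}\le C\|f\|_{2N}.
\end{equation}
By ellipticity $w\in H^{2N+2}$.

Let $K$ be a large constant and $\tau=(K/\ell)^{1/\eps}$. Then $\tau^{2b}=(K/\ell)^{2N}$, and $\tau\le\ell^{-2/\delta}$ for large $\ell$. Let $\chi$ be a fixed smooth function of $x/\tau$, equal to one for $x\le\tau/2$ and to zero for $x\ge\tau$. On $\mathcal K=H^{2N+2}\oplus H^{2N+J}$ define
\[
\cJ(\omega)(w,f')=w+T\chi f',\qquad \cM(\omega)=L\cJ(\omega).
\]
For fixed $\ell$ these are holomorphic families of bounded operators into $x^{-2b}L^2$ and $H^{2N}$, respectively. For the pair in \eqref{solve},
\[
\cM(w,f')-f=-(1-\chi)f'+(L^\sharp T-\Id)\chi f'+L^\flat T\chi f' .
\]
On $\supp(1-\chi)$ we have $m\ge K/2$. So the first term has $\|\cdot\|_{2N}$ norm at most $CK^{-1}\|f\|_{2N}$, and we fix $K$ with $CK^{-1}\le\frac14$. The other two terms are supported where $m$ is bounded, so we may estimate them in $H^{2N}$. The second is $O(\ell^{-1})\|f\|_{2N}$. For the third, \eqref{Lflat} and Lemma \ref{outgoing} give
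\[
\|L^\flat T\chi f'\|_{H^{2N}}\le C\ell^{2N+1}\|x^sT\chi f'\|_{H^{2N+2}}\le C\ell^{2N}\tau^s\|f\|_{2N}=CK^{2N}\tau^{s-2b}\|f\|_{2N}.
\]
The last constant tends to zero because $2b<s$. Using also $\|U^Nw\|\le C\|w\|_{2N}$, we obtain for large $\ell$
\[
\|\cM(w,f')-f\|_{2N}\le\tfrac12\|f\|_{2N},\qquad \|x^{2b}\cJ(w,f')\|\le C\ell^{-2N-1}\|f\|_{2N}.
\]
Iteration gives a geometric series in $\mathcal K$. Hence for every $\omega\in\Omega$ and $f\in H^{2N}$ there is $v\in\mathcal K$ with
\begin{equation}\label{onto}
\cM v=f,\qquad \|x^{2b}\cJ v\|\le C\ell^{-2N-1}\|f\|_{2N}.
\end{equation}

Let $R_\ell(\la)=(P_\ell-\la^2)^{-1}$. If $\im\omega<-1$, then $x^b\cJ v\in L^2$. Since $P_\ell$ is essentially self-adjoint, it follows that
\begin{equation}\label{ident}
e^{-i\ell\phi}x^b\cJ v=R_\ell(\la)e^{-i\ell\phi}x^b\cM v,\qquad v\in\mathcal K .
\end{equation}
In particular $\ker\cM\subset\ker\cJ$ for these $\omega$.

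Near any $\omega_0\in\Omega$, the family $\cM$ has the holomorphic right inverse $B=B_0(\cM B_0)^{-1}$, where $B_0$ is a bounded right inverse of $\cM(\omega_0)$. The inclusion of kernels is equivalent to the holomorphic identity $\cJ(\Id-B\cM)=0$. It therefore holds throughout the connected set $\Omega$. So $\cJ B$ is independent of the choice of $B$ and is holomorphic in $\Omega$.

By \eqref{ident}, $e^{-i\ell\phi}x^{2b}\cJ Be^{i\ell\phi}$ continues $x^bR_\ell(\la)x^b$ to $\ell+\Omega$. Since $\|e^{i\ell\phi}f\|_{2N}\le C\ell^{2N}\|f\|_{H_h^{2N}}$, \eqref{onto} gives
\begin{equation}\label{smoothest}
\|x^bR_\ell(\la)x^b\|_{H_h^{2N}\to L^2}\le C\ell^{-1}.
\end{equation}

\subsection{High energy resolvent estimates.}
We can now prove Theorem \ref{main}. Let $A=(P_\ell+\ell^2)^{-1}$ and $c=\la^2+\ell^2$. For $j\ge-1$, the operator $A$ maps $x^{\pm b}H_h^j$ to $x^{\pm b}H_h^{j+2}$ with norm $O(h^2)$. For $j=-1$ this is coercivity, and for larger $j$ it follows by differentiating the equation and using \eqref{moll1}. The resolvent identity gives
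\[
R_\ell=\sum_{j=0}^{N+1}c^jA^{j+1}+c^{N+2}AR_\ell A^{N+1}.
\]
Thus by \eqref{smoothest}, $x^bR_\ell x^b:H_h^{-1}\to H_h^1$ is holomorphic in $\ell+\Omega$ with norm $O(\ell^{-1})$.

Write $P-P_\ell=\nabla^*A'\nabla+B'\cdot\nabla$. By \eqref{moll1}, \eqref{moll2} and $2b<s$, the function $x^{-2b}(\ell|A'|+|B'|)$ tends to zero uniformly on $\intx$. So $E_\ell=x^{-b}(P-P_\ell)x^{-b}$ has norm $o(\ell)$ from $H_h^1$ to $H_h^{-1}$. For $\im\la<0$,
\[
x^bR(\la)x^b=x^bR_\ell(\la)x^b\,\big(\Id+E_\ell\,x^bR_\ell(\la)x^b\big)^{-1}.
\]
For large $\ell$ the right side is holomorphic in $\ell+\Omega$ and is $O(\ell^{-1})$. The continuations for different $\ell$ agree, because the overlaps of the boxes are connected and meet $\im\la<0$. This proves Theorem \ref{main}. \qed

\subsection{Finite energies.}
We prove Theorem \ref{mero}. Let $\la$ range over a compact subset of $\{\im\la<b\}\setminus\frac i2\cZ$, and put $\nu=\im\la$ and $\zeta=\frac n2+i\la$.

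The function $\alpha^2-1\in S^s$ vanishes at $\p X$, and therefore lies in $xS^{s-1}\subset\cA_+$. Indeed, its Taylor polynomial of degree $\lceil s\rceil-1$ at $(0,y)$ is divisible by $x$, and the derivatives $\p^\beta$ of the remainder are $O(x^{s-|\beta|})$ at $(x,y)$. Hence Lemma \ref{formal} applies to $x^{-\zeta}(P^\sharp-\la^2)x^\zeta$, with $\tilde\la=\la$ and $\ell=1$.

Let $f\in H^{k_2}$ be supported near $\p X$, with $k_2$ large, and define $\chi_q$, $n_q$ and $d_i$ as in Lemma \ref{outgoing}. A linear change of variables preserving $x$ turns $x^{-2}G(0,y_q)$ into the standard hyperbolic metric. Let $P_q$ be the corresponding operator. In the new variables its resolvent has the kernel
\[
\xi^\zeta\Phi_\la(\xi),\qquad \xi=\frac{2xx'}{x^2+x'^2+|y-y'|^2},
\]
where $\Phi_\la$ is smooth on $[0,1)$ and holomorphic in $\la\notin\frac i2\mathbb N$, see \cite{GZ}. Let $u_q$ be this resolvent applied to $x^b\chi_qf$.

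Let $x_q=2^{-i}$. Cut $u_q$ off to a Euclidean ball of fixed radius $2^{-p_0}$ about $(0,y_q)$. Decompose the result dyadically into pieces $u_{q,p}$, $p_0\le p\le i$, supported at distance comparable to $2^{-p}$ from that point; the piece $p=i$ includes the center. Rescale by (A4) with $x_0=2^{-p}$. By the kernel formula and interior regularity, $x^{-\zeta}u_{q,p}$ is of size
\[
n_{q,p}=n_q\,2^{-ib}\,2^{-(i-p)(\frac n2-\nu)}
\]
in $C^{k_1}$ up to the boundary. By (A2) and (A4), $x^{-\zeta}(P^\sharp-P_q)u_{q,p}$ is $O(2^{-p\delta}n_{q,p})$ in $\cA_+$. The commutator of $P_q$ with the fixed cutoff gives a term of the same kind with $p=p_0$. We remove all these terms by Lemma \ref{formal} with $s'=2b$, and let $S(\la)(x^bf)$ be the sum of the corrected pieces.

For fixed $i$ and $p$, at most $C2^{n(i-p)}$ of the supports overlap. On the layer $\{x\sim2^{-j}\}$, $j\ge p-C$, the sum of these pieces therefore has $H^2$ norm at most $Cd_i2^{-ib}2^{\nu(i+j-2p)}$. The remaining error carries an additional factor $2^{-p\delta}2^{-2b(j-p)}$. After we multiply the solution by $x^b$ and the error by $x^{-b}$, the bounds become
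\[
Cd_i\,2^{-2pb}\,2^{-(b-\nu)(i+j-2p)}\qquad\text{and}\qquad Cd_i\,2^{-p\delta}\,2^{-(b-\nu)(i+j-2p)} .
\]
Both are summable over $i,j,p$, with tails in $j$ that are uniformly small for $\|f\|_{H^{k_2}}\le1$. So $S(\la)$ maps into $x^{-b}H^2$, and $(P^\sharp-\la^2)S(\la)-\Id$ is compact with values in $x^bH^{-1}$. So is $(P-P^\sharp)S(\la)$, which maps into $x^{s-b}L^2$. If $\nu<0$, the same bounds show that $S(\la)$ maps into $H^2$.

Fix $\ell_0$ so large that $A=(P+\ell_0^2)^{-1}$ maps $x^bH^{-1}$ to $x^bH^1$, and put $c=\la^2+\ell_0^2$. Let $\chi$ be a cutoff equal to one near $\p X$. Let $\Pi$ be mollification at scale $\eta$, so that $\Id-\Pi=O(\eta)$ from $x^bH^1$ to $x^bL^2$. Then on $x^bH^{-1}$,
\[
(P-\la^2)\big(A+cS(\la)\chi\Pi A\big)=\Id-c(\Id-\Pi)A+cK(\la),
\]
with $K(\la)$ compact and holomorphic. On any bounded set of $\la$ the middle term has norm less than $\frac12$ when $\eta$ is small. At $\la=-i\ell_0$ the right side is the identity. The analytic Fredholm theorem completes the proof. \qed

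\section{Sharpness of the regularity assumptions}

\subsection{Radial metrics.}
On $\mathbb R^{n+1}$ we take $g=dr^2+\varrho(r)^2d\theta^2$, where $d\theta^2$ is the round metric and $\varrho=\varrho_0e^\psi$. Here $\varrho_0$ is smooth, $\varrho_0'>0$, $\varrho_0=r$ for $r\le1$ and $\varrho_0=e^r$ for $r\ge2$. The function $\psi$ is smooth, real, supported in $r>2$, and satisfies $|\psi'|<1$ and $\psi=O(e^{-sr})$.

With $x=e^{-r}$ near infinity we have $G=dx^2+e^{2\psi}d\theta^2$, so $g$ is asymptotically hyperbolic. The Hessian of $\int_0^r\varrho$ is $\varrho'g>0$, so $g$ is non-trapping.

Radial solutions of $(P-\la^2)u=0$ satisfy $(\varrho^nu')'+k^2\varrho^nu=0$, where now $k^2=\la^2+n^2/4$. Let $u_0$ be the regular solution with $u_0(0)=1$. It is entire in $\la$. For $r\ge2$ the vector $Y=(e^{nr/2}u,\ e^{-nr/2}\varrho^nu')$ solves
\[
Y'=\begin{pmatrix}n/2&e^{-n\psi}\\-k^2e^{n\psi}&-n/2\end{pmatrix}Y .
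\]
When $\psi=0$ the eigenvalues of this matrix are $\pm i\la$. Volterra iteration from infinity gives a solution $u_\infty$, holomorphic in $\im\la<s/2$, with $e^{i\la r}Y=(1,-\frac n2-i\la)+O(e^{-sr})$. Let
\[
F_\psi(\la)=\varrho^n(u_0'u_\infty-u_0u_\infty').
\]
By self-adjointness $F_\psi\not\equiv0$. The iteration also shows that $F_{\psi_j}\to F_\psi$ locally uniformly in $\im\la<s/2$ whenever $\psi_j\to\psi$ pointwise with $|\psi_j|\le Ce^{-sr}$.

For radial $f_1,f_2$ supported in $0<r<1$ and $1<r<2$, the function $\langle R(\la)f_1,f_2\rangle$ is a constant multiple of
\[
F_\psi(\la)^{-1}\int u_0f_1\varrho^n\,dr\int u_\infty\bar f_2\varrho^n\,dr .
\]
By Baire's theorem we can choose $f_1,f_2$ so that neither integral vanishes at any of the countably many zeros of $F_\psi$. Thus we only have to produce zeros of $F_\psi$.

We build $\psi$ as a locally finite sum of functions with disjoint compact supports, each lying to the right of the earlier ones. Suppose that a partial sum has a zero in an open subset of $\{\im\la<s/2\}$. By Hurwitz's theorem, a zero remains in that set if all later terms are bounded by a small enough multiple of $e^{-sr}$. So it suffices to create one new zero by an arbitrarily small term $\psi_*$. Below, $\psi$ is the current partial sum, supported in $r<R$ with $R>2$.

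\subsection{A natural boundary.}
We prove Theorem \ref{sharp}(i). The function $v=\varrho^{n/2}u$ satisfies
\[
-v''+qv=\la^2v,\qquad q=\frac n2\psi''+\frac{n^2}2\psi'+\frac{n^2}4(\psi')^2,\qquad r\ge2 .
\]
Near $r=R$ we have $\varrho^{n/2}u_0=A(\la)e^{-i\la r}+B(\la)e^{i\la r}$. The functions $A,B$ are holomorphic for $\la\ne0$ and do not vanish for real $\la$. So the points $\la_*=\ell+is/2$ with $\ell\in\mathbb R\setminus0$ and $A(\la_*)B(\la_*)\ne0$ are dense in the line $\im\la=s/2$. Fix one of them, and add
\[
\psi_*=\eta\,\chi(r)e^{-sr}\cos(2\ell r+\vartheta),
\]
where $\chi=0$ for $r\le R+1$ and $\chi=1$ for $r\ge R+2$. For $r\ge R$ the new potential is
\[
q=2\eta e^{-sr}\re\big(c_*e^{i(2\ell r+\vartheta)}\big)+O(\eta e^{-2sr}),\qquad c_*=\frac n4(2i\ell-s)(2i\ell-s+n)\ne0 .
\]

Let $\la=\la_*+\eta z$, with $z$ in a compact subset of $\im z<0$, and let $\eta\to0$. For $r\geq R$ the function $y=e^{i\la r}\varrho^{n/2}u_\infty$ solves
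\[
y(r)=1+\frac1{2i\la}\int_r^\infty\big(1-e^{-2i\la(t-r)}\big)q(t)y(t)\,dt .
\]
The kernel is $O(\eta e^{-sr}e^{2\eta(t-r)\im z})$, and in particular $O(\eta e^{2\eta t\im z})$. By Gronwall's inequality $y$ is bounded, and then $y=1+O(e^{-sr})$, uniformly in $\eta$. Near $r=R$ we therefore have $\varrho^{n/2}u_\infty=A_1e^{-i\la r}+B_1e^{i\la r}$, where $A_1\to1$ and
\[
B_1=-\frac1{2i\la}\int_R^\infty e^{-2i\la t}qy\,dt=-\frac{\eta c_*e^{i\vartheta}}{2i\la}\int_R^\infty e^{-2i\eta zt}dt+O(\eta)\longrightarrow\frac{c_*e^{i\vartheta}}{4\la_*z}.
\]
The Wronskian vanishes exactly when $AB_1=BA_1$. The limit of $AB_1-BA_1$ has a simple zero at $z=c_*e^{i\vartheta}A(\la_*)/(4\la_*B(\la_*))$. We choose $\vartheta$ so that this point lies in $\im z<0$. For small $\eta$, Hurwitz's theorem gives a zero of $F_{\psi+\psi_*}$ with $\im\la<s/2$, within $O(\eta)$ of $\la_*$. The zero persists when $\psi_*$ is cut off sufficiently far away.

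We perform this step for a sequence of points $\la_*$ dense in the line. At step $j$ we place the zero within $1/j$ of $\la_*$ and require $|\p_r^p\psi_*|\le2^{-j}e^{-sr}$ for $p\le j$. The sum satisfies $\p_x^p\psi=o(x^{s-p})$ for all $p$, so $G\in C^s(X)$. The zeros accumulate at every point of the line. \qed

\subsection{Failure below $C^1$.}
We prove Theorem \ref{sharp}(ii), using the induction of Section 5.1 with $s=1$. For $d>0$ and large $\ell$, add
\[
\psi_*=-\frac1{4\ell}\chi_\ell(r)\sin\Big(2\ell r-\frac{n\pi}2\Big).
\]
Here $0\le\chi_\ell\le1$ is supported in $(R,R+d)$, tends to one there, and satisfies $|\chi_\ell'|\le C\ell^{1/2}$. Then $|\psi_*'|\le\frac34$ for large $\ell$.

Let $\la=\ell+z$ with $z$ bounded, so that $k=\ell+z+o(1)$. Put
\[
y_\pm=e^{\mp i(\ell r-n\pi/4)}\varrho^{n/2}(u_0\mp ik^{-1}u_0').
\]
The radial equation becomes
\[
y_\pm'=\pm i(k-\ell)y_\pm+\frac{n\varrho'}{2\varrho}e^{\mp i(2\ell r-n\pi/2)}y_\mp .
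\]
For $r\le1$, $\varrho^{n/2}u_0$ is a multiple of $\sqrt{kr}\,J_{(n-1)/2}(kr)$. After normalizing $u_0$, the asymptotics of Bessel functions give $y_\pm(1)\to e^{\pm iz}$.

On $[1,R+d]$ the off-diagonal coefficients are bounded. They converge weakly to $-\beta\mathbf 1_{[R,R+d]}$, where $\beta=n/8$. By the Arzel\`a--Ascoli theorem, $y_\pm$ converge to the solution of the limiting system, locally uniformly in $z$. For $|z|<\beta$ and $\sigma=(\beta^2-z^2)^{1/2}$, this gives
\[
y_+(R+d)\longrightarrow\Lambda_d(z)=\Big(\cosh\sigma d+\frac{iz}\sigma\sinh\sigma d\Big)e^{izR}-\frac\beta\sigma\sinh(\sigma d)\,e^{-izR}.
\]
Since $u_\infty=e^{-(n/2+i\la)r}$ for $r\ge R+d$, the Wronskian is a nonvanishing holomorphic multiple of $y_+(R+d)+O(\ell^{-1})$.

As $d\to\infty$,
\[
2\sigma e^{-\sigma d}\Lambda_d(z)\to(\sigma+iz)e^{izR}-\beta e^{-izR},
\]
and the limit has a simple zero at $z=0$. At step $j\ge3$ we first take $d$ large and then $\ell\geq j$ large. By Hurwitz's theorem, $F_{\psi+\psi_*}$ has a zero within $1/j$ of $\ell$.

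For fixed $R$ and $d$, the function $\psi_*$ is $O(\ell^{-1})$ and has bounded Lipschitz norm in $x$. So we can also require that $|\psi_*|\le2^{-j}e^{-jr}$ and that its $C^{1-1/j}(X)$ norm is at most $2^{-j}$. The sum $\psi$ then belongs to $C^s(X)$ for all $s<1$. It decays faster than every exponential, so $F_\psi$ is entire. Its zeros include a sequence with $\re\la_j\to\infty$ and $\im\la_j\to0$. \qed

\end{document}
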